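# Spreading, vanishing and convergence to balls for a reaction–diffusion free boundary problem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u+f(u)$ in a region of $\mathbb R^N$ whose boundary moves with normal velocity $|\nabla u|-\alpha$. Its long-time behaviour was known in dimension one and in a radial setting. We treat every dimension, with no assumption of symmetry, shape or topology, and continue the solutions through singularities. For general $f$, a solution with bounded range either disappears in finite time or approaches sums of a fixed number of radial equilibria supported on disjoint balls. Under a mild condition on $(f,\alpha)$ the limit is unique, unless the limiting balls touch. For monostable, bistable and combustion nonlinearities we obtain the spreading–transition–vanishing trichotomy with a sharp threshold.

## 1. Introduction

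Let $N\ge2$ and $\alpha>0$. Let $f\in C^1([0,\infty))$ satisfy $f(0)=0$ and $f\le0$ on $[1,\infty)$, and put $F(s)=\int_0^sf$. We consider
$$
u_t=\Delta u+f(u)\ \text{ in }\{u>0\},\qquad v_n=|\nabla u|-\alpha\ \text{ on }\partial\{u>0\},\qquad u(\cdot,0)=u_0. \tag{P}
$$
Here $v_n$ is the outward normal velocity, and $u_0\ge0$ is Lipschitz with compact support.

### Previous results

Cai, Lou and Zhou [8] proved convergence, the trichotomy and a sharp threshold for (P) when $N=1$. Their work followed [10] for $\alpha=0$ and [11] for the Cauchy problem. Cai and Wu [9] obtained a trichotomy for radial solutions of the logistic equation. Recent higher-dimensional work on a related model with receding fronts [5] also assumes radial symmetry.

For $\alpha=0$, Du, Matano and Wang [12] treated non-radial solutions. In that case the front only advances, and the problem has an enthalpy formulation. For quasi-static droplets with a boundary law like ours, convergence to a ball is known under a reflection condition on the initial shape [14], or assuming that the solution stays regular [13].

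When $\alpha>0$ the front both advances and recedes, so one must allow the range to split and merge. To my knowledge, neither a global solution theory nor a description of the long-time behaviour was available for non-radial solutions of (P). We provide both.

### Solutions

Write $X=(x,t)$ and $Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$. Let $\Sigma_t$ denote the time slices of a space-time set $\Sigma$. Put
$$H(\varphi)=\varphi_t-|\nabla\varphi|\,(|\nabla\varphi|-\alpha).$$
The following definition is in the spirit of [1, 16]. Test functions $\varphi$ are $C^{2,1}$.

A **subsolution** is a pair $(u,\Sigma)$, with $u\ge0$ continuous and $\Sigma\supset\{u>0\}$ closed, such that:

- $u_t\le\Delta u+f(u)$ classically in $\{u>0\}$;
- if $X_0\in\Sigma$, $u\le\varphi$ on $\Sigma\cap Q_r(X_0)$, and at $X_0$ we have $u=\varphi=0$ and $\varphi_t>\Delta\varphi$, then $H(\varphi)(X_0)\le0$.

A **supersolution** is a continuous $v\ge0$ such that:

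- $v_t\ge\Delta v+f(v)$ classically in $\{v>0\}$;
- if $\varphi\le v$ on $Q_r(X_0)$, and at $X_0$ we have $v=\varphi=0$, $\nabla\varphi\ne0$ and $\varphi_t<\Delta\varphi$, then $H(\varphi)(X_0)\ge0$.

A **viscosity solution** of (P) is a pair $(u,\Sigma)$ on $\mathbb R^N\times[0,\infty)$ that has both properties for $t>0$, with $u(\cdot,0)=u_0$, $\Sigma_0=\operatorname{supp}u_0$, and $\Sigma$ bounded on bounded time intervals. We call $\Sigma_t$ the **range**. The solution **vanishes** if $\Sigma_t=\emptyset$ for all large $t$. It **spreads** if $u(\cdot,t)\to1$ locally uniformly.

We construct solutions by approximation. Fix a smooth $w$ on $[0,\infty)$ with $w(0)=0<w'(0)$, $w>0$ on $(0,1)$, $w=0$ on $[1,\infty)$ and $\int w=\alpha^2/2$. Fix $0\le m\in C_c^\infty((1,2))$ with $\int m=1$. Let $W,M$ be their primitives vanishing at $0$. Consider
$$
\partial_t\,b_\varepsilon(u)=\Delta u+f(u)-w_\varepsilon(u),\qquad b_\varepsilon(u)=u+M(u/\varepsilon),\quad w_\varepsilon(u)=\varepsilon^{-1}w(u/\varepsilon). \tag{P$_\varepsilon$}
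$$
This combines the approximation of flame fronts [4] with a regularized latent heat. Placing the two on disjoint ranges of $u$ gives exactly the law in (P), and keeps both a comparison principle and a decreasing energy.

Let $u^j$ solve (P$_{\varepsilon_j}$), with $\varepsilon_j\to0$. Assume the data are nonnegative and uniformly Lipschitz, converge uniformly to $u_0$, and are eventually supported in any given neighbourhood of $\operatorname{supp}u_0$. Let $\Sigma$ be the set of limits of points $X_j$, taken along subsequences, with $u^j(X_j)\ge\varepsilon_j/2$. If $u^j\to u$ locally uniformly, we call $(u,\Sigma)$ a **limit solution**.

### Results

A **regular profile** is a function $g\in C^2(\mathbb R^N)$ such that $\{g\ge0\}$ is compact and nonempty, and $\nabla g\ne0$ on $\{g=0\}$.

**Theorem A.**

1. Every sequence $u^j$ as above has a subsequence converging to a limit solution. Limit solutions are viscosity solutions.
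2. Suppose $U_+$ solves (P) classically on $[0,T]$, where $U\in C^3$, $\{U\ge0\}$ is compact, and $\nabla U\neq0$ on $\{U=0\}$. Then every viscosity solution with the same datum equals $(U_+,\{U\ge0\})$ on $[0,T]$.
3. Let $g$ be a regular profile and $0<\sigma<\sigma'$. Viscosity solutions $(u,\Sigma)$, $(u',\Sigma')$ with data $\sigma g_+$, $\sigma'g_+$ satisfy $u<u'$ on $\Sigma\cap\{t>0\}$. For all but countably many $\sigma$, the function $u$ is unique.

A **bubble** of height $a$ is a function $V_a(|x-x_0|)$, extended by zero outside $B_R(x_0)$, where $V=V_a$ satisfies
$$
V''+\tfrac{N-1}{r}V'+f(V)=0,\quad V(0)=a,\quad V'(0)=0,\quad V'<0\text{ on }(0,R],\quad V(R)=0,\quad V'(R)=-\alpha .
$$
Let $\mathcal A$ be the set of heights of bubbles. Let $\omega(u)$ be the set of uniform limits of $u(\cdot,t_n)$ with $t_n\to\infty$.

**Theorem B.** Let $(u,\Sigma)$ be a limit solution whose ranges stay in a bounded set. Then either it vanishes, or there is an integer $k\ge1$ with the following properties.

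1. The family $\{u(\cdot,t)\}_{t\ge1}$ is precompact in the uniform norm. Every $U\in\omega(u)$ is a sum of exactly $k$ bubbles on pairwise disjoint open balls, centred in the convex hull of $\operatorname{supp}u_0$.
2. If $u(\cdot,t_n)\to U$ and $\mathbb R^N\setminus\operatorname{supp}U$ is connected, then $\Sigma_{t_n}\to\operatorname{supp}U$ in Hausdorff distance. Connectedness is automatic if $N\ge3$ or if the closed balls are disjoint.
3. Suppose that $\mathcal A$ contains no interval and that some $U\in\omega(u)$ has pairwise disjoint closed balls, as is the case when $k=1$. Then $u(\cdot,t)\to U$ as $t\to\infty$.

Sums of separated bubbles are stationary solutions, so $k\ge2$ does occur. A height determines at most one $\alpha$. Hence, for any $f$, the set $\mathcal A$ contains no interval for all but countably many $\alpha$.

For the trichotomy we assume:

**(H)** $f(1)=0$, $f<0$ on $(1,\infty)$, and there is $a_\alpha\in(0,1)$ with $2F<\alpha^2$ on $[0,a_\alpha)$, $2F(a_\alpha)=\alpha^2$ and $f>0$ on $[a_\alpha,1)$.

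This holds for every monostable, bistable or combustion nonlinearity with $0<\alpha<\sqrt{2F(1)}$, which is the range of $\alpha$ in [8, Theorem 1.5].

**Theorem C.** Assume (H).

1. Every limit solution spreads, vanishes, or is a **transition**, meaning that it has bounded range and behaves as in Theorem B with $k\ge1$.
2. For each regular profile $g$ there is $\sigma^*\in(0,\infty]$ such that every viscosity solution with datum $\sigma g_+$ vanishes if $\sigma<\sigma^*$ and spreads if $\sigma>\sigma^*$. If $\sigma^*<\infty$, there is a transition with datum $\sigma^*g_+$.
3. If $f$ is real analytic near $[0,1]$, then $\mathcal A$ contains no interval.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $B_1$, and let $\Lambda=\sup_{s>0}f(s)/s$. Since $\int|\nabla V|^2=\int Vf(V)$, every bubble has radius
$$R\ge\sqrt{\lambda_1/\Lambda}.\tag{1}$$
So for the logistic and cubic bistable equations, for example, every transition with $\operatorname{diam}\operatorname{supp}u_0<2\sqrt{\lambda_1/\Lambda}$ converges to a single bubble.

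We do not prove that $\omega(u)$ is a single point when the hypotheses of Theorem B(3) fail. We also do not claim uniqueness of the solution at $\sigma^*$.

### Method and conventions

Serrin's theorem [17] classifies smooth equilibria, and [15] extends it to a class of rough domains when $f\equiv1$. Here no regularity of the limiting free boundary is known in advance. We use instead an inequality (Proposition 8) that controls asymmetry by the residual of a semilinear equation. Its constant does not depend on the nonlinearity, so it survives the limit $\varepsilon\to0$. Drift of the balls is excluded by a moving plane argument whose errors at the free boundary decay exponentially.

All solutions are bounded by $K_0=2+\sup u_0$. We modify $f$ outside $[0,K_0]$ so that it is bounded and $C^1$ on $\mathbb R$, with $|f'|\le L$ and $L\ge1$. We freely use standard linear elliptic and parabolic theory. For fixed $\varepsilon$, equation (P$_\varepsilon$) is uniformly parabolic, and we use its classical solvability, comparison principle and energy identity. The parabolic boundary is denoted $\partial_p$.

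## 2. The approximation

**Lemma 1.** Let $\varphi$ be $C^{2,1}$ on a compact cylinder, and let $q>0$.

(a) Suppose $\varphi_t-\Delta\varphi>f(\varphi)$ on $\{\varphi\ge0\}$, and
$$|\nabla\varphi|<q,\qquad \varphi_t>(1-\alpha/q)|\nabla\varphi|^2\qquad\text{on }\{\varphi=0\}.$$
Then there are $\eta\in(0,\frac12)$, $C>0$ and, for small $\varepsilon$, supersolutions $\Phi$ of (P$_\varepsilon$) with
$$\Phi=\varphi+2\varepsilon\text{ on }\{\varphi\ge0\},\qquad \varepsilon\eta\le\Phi\le2\varepsilon\text{ on }\{\varphi\le0\},\qquad\Phi=\varepsilon\eta\text{ on }\{\varphi\le-C\varepsilon\}.$$

(b) If the three inequalities in the hypothesis are reversed, there are subsolutions with the same properties and $\eta=0$.

*Proof.* Take $\kappa$ small, negative in (a) and positive in (b), so that the hypotheses still hold with $\alpha_\kappa=\sqrt{\alpha^2+\kappa}$ in place of $\alpha$. In (a), define $\eta$ by $2W(\eta)=-\kappa$. Set
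$$P(s)=q^{-1}\big[\sqrt{2W(s)+\kappa}+(q-\alpha_\kappa)M(s)\big].$$
Then $P>0$ for $s>\eta$, and $P=1$ for $s\ge2$. The solution of $G'=P(G)$, $G(0)=2$ reaches $\eta$ at a finite point $-C$. Extend it by $\eta$, and put $\Phi=\varepsilon G(\varphi/\varepsilon)$. On $\{\varphi>-C\varepsilon\}$, the residual $\partial_tb_\varepsilon(\Phi)-\Delta\Phi-f(\Phi)+w_\varepsilon(\Phi)$ equals
$$
P(G)(\varphi_t-\Delta\varphi)-f(\Phi)+\frac1\varepsilon\Big[w(G)\Big(1-\frac{|\nabla\varphi|^2}{q^2}\Big)+m(G)P(G)\Big(\varphi_t-\big(1-\tfrac{\alpha_\kappa}q\big)|\nabla\varphi|^2\Big)\Big].
$$
This has the required sign on $\{\varphi\ge0\}$ for small $\varepsilon$. On $\{-C\varepsilon<\varphi<0\}$ we have $f(\Phi)=O(\varepsilon)$. The other three terms have the required sign there, and they dominate because $P+w\ge c>0$ on $[\eta,2]$.

In (a), $G$ is $C^{1,1}$ and the constant $\varepsilon\eta$ is a supersolution. In (b), $\Phi$ has a convex corner where it meets the solution $0$. ∎

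**Lemma 2.** Let $u^j$ and $\Sigma$ be as in Section 1.

(a) $\Sigma_0=\operatorname{supp}u_0$. For each $T$ there is $R$ such that $u^j<\varepsilon_j/2$ on $\{|x|\ge R\}\times[0,T]$ for large $j$.

(b) On compact subsets of $\{t>0\}\setminus\Sigma$, the functions $u^j,\nabla u^j,D^2u^j$ are $O(e^{-c/\varepsilon_j})$.

(c) Let $u$ be a limit solution. Let $x$ lie in a closed half-space disjoint from $\operatorname{supp}u_0$, and let $x^*$ be its reflection in the boundary. Then $u(x,t)\le u(x^*,t)$. In particular, if $\operatorname{supp}u_0\subset B_{R_0}$, then
$$u(x,t)\le u(y,t)\quad\text{whenever }|x|\ge|y|+2R_0.\tag{2}$$

*Proof.* (a) Apply Lemma 1(a) to $\varphi=2K_0r^{-2}(|x-x_0|^2-r^2/2)+At$, with $q$ and then $A$ large. If $u^j\le\varepsilon_j\eta$ on $B_r(x_0)$ at some time, this shows that the bound persists on $B_{r/2}(x_0)$ for a time $\tau(r)>0$. The first claim follows, and iteration with $r=1$ gives the second.

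(b) Where $u^j\le\varepsilon_j/2$ we have $u^j_t\le\Delta u^j-c\varepsilon_j^{-2}u^j$. Use exponential barriers and interior estimates.

(c) Compare $u^j$ with its reflection. For (2), the bisector of $x$ and $y$ has distance at least $(|x|-|y|)/2$ from the origin. ∎

**Lemma 3.** A subsequence of $u^j$ converges locally uniformly on $\mathbb R^N\times[0,\infty)$. The limit is uniformly continuous on $\mathbb R^N\times[1,\infty)$.

*Proof.* We use a De Giorgi alternative, as in [3], with barriers in place of energy estimates. Fix $k\in(0,1)$ and write $u=u^j$, $\varepsilon=\varepsilon_j$. Constants may depend on $k$, and $\varepsilon$ is small depending on $k$.

*Step 1.* We find $\theta\in(1,\sqrt2)$ and $r_0,\nu>0$ with the following property. Suppose $r\le r_0$ and $u(\cdot,t_1)\ge k/2$ on $B_r(x_0)$. Then $u>2\varepsilon$ on $B_{r/2}(x_0)\times[t_1,t_1+r^2]$ and on
$$Z=B_{\theta^2r}(x_0)\times[t_1+r^2/2,\;t_1+r^2].$$
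If also $|\{u<k\}\cap Z|\le\nu r^{N+2}$, then $u(\cdot,t_1+r^2)\ge k/2$ on $B_{\theta r}(x_0)$.

The function $u(x_0+rx,t_1+r^2t)$ is a supersolution of (P$_\varepsilon$) with $f$, $w$, $\alpha$ replaced by $-Lu$, $r_0^2w$, $r_0\alpha$. On $\overline B_2\times[0,1]$ take
$$\varphi=\tfrac k4e^{-Kt}\big(e^{-(N+2)|x|^2}-e^{-(N+2)\rho(t)^2}\big),\qquad\rho(t)=1-\tfrac\gamma4+\gamma t .$$
Uniformly in $\gamma\in(0,1)$, a large $K$ gives $\varphi_t-\Delta\varphi<-L\varphi$ on $\{\varphi\ge0\}$. Also $|\nabla\varphi|>q$ on $\{\varphi=0\}$ for some $q>0$ independent of $\gamma$. Choose $\gamma<q/2$ and $r_0\alpha<q/2$. Lemma 1(b) then gives the first claim, with $\theta^2=1+\gamma/4$.

In $Z$ we now have $u_t-\Delta u=f(u)$. The local maximum estimate for $(k-u)_+$ gives the second claim if $\nu$ and $r_0$ are small.

*Step 2.* We find $\nu',c>0$ such that, for $r\le r_0$,
$$|\{u<k\}\cap Q_r(X_1)|\le\nu'r^{N+2}\quad\Longrightarrow\quad u\ge k/2\text{ on }Q_{cr}(X_1).\tag{3}$$
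Let $E=\{u<k\}\cap Q_r(X_1)$ and $T=(\theta^2-1)^{-1}$. Call an interior point $X_0$ of $Q_r(X_1)$ good if $E$ has density at most $\nu''$ in every parabolic cylinder centred at $X_0$. At such a point $u(X_0)\ge k$, by continuity.

If $\nu''$ is small, Step 1 applies successively with radii $r_i=\theta^{-i}\rho$ and times $t_0+Tr_i^2$, starting from a very large $i$. It gives $u(\cdot,t_0+T\rho^2)\ge k/2$ on $B_\rho(x_0)$, as long as the cylinders used lie in $Q_r(X_1)$.

By the maximal inequality, the bad points have measure at most $C|E|/\nu''$. For small $\nu'$ there is therefore a good point as close to $(x_1,t_1-r^2/4)$ as we wish, on the scale $r$. This proves (3).

*Step 3.* The function $y=(u-k)_+$ satisfies $y_t-\Delta y\le C$. If the hypothesis of (3) fails, the weak Harnack inequality gives
$$\sup_{Q_{c'r}(X_1)}y\le(1-c')\sup_{Q_{2r}(X_1)}y+Cr^2.$$
Iterate from a small radius. After boundedly many steps, either $u\le2k$ on the current cylinder, or (3) applies and interior estimates are available. So for $t_1\ge\tau>0$, the oscillation of $u$ on $Q_{r(k,\tau)}(X_1)$ is at most $2k$.

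It remains to consider $t=0$. The subsolution $(u-2\varepsilon)_+$ of $y_t-\Delta y\le C$ controls $u$ from above. Near points where $u_0>0$, Step 1 shows that $u_t-\Delta u=f(u)$ in a fixed neighbourhood, down to $t=0$. The Arzelà–Ascoli argument finishes the proof. ∎

## 3. Comparison and proof of Theorem A

**Lemma 4.** Limit solutions are viscosity solutions.

*Proof.* The equation in $\{u>0\}$ follows from uniform convergence.

Suppose the subsolution test fails at $X_0$. Adding $|X-X_0|^4$ to $\varphi$ makes the contact strict. Take $q$ slightly larger than $|\nabla\varphi(X_0)|$. For small $\delta>0$, Lemma 1(a) applies to $\varphi-\delta$ on a small cylinder $Q$, and $u<\varphi-\delta$ on $\Sigma\cap\partial_pQ$. By compactness, $Q$ may be taken to extend slightly beyond $t_0$.

For large $j$ we have $u^j\le\Phi$ on $\partial_pQ$. Near $\Sigma$ this follows from uniform convergence, and elsewhere from Lemma 2(b). Hence $u^j\le\varepsilon_j\eta$ near $X_0$, contradicting $X_0\in\Sigma$.

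If the supersolution test fails, apply Lemma 1(b) to $\varphi-|X-X_0|^4+\delta$, with $q$ slightly smaller than $|\nabla\varphi(X_0)|$. This gives $u(X_0)\ge\delta$, a contradiction. ∎

Call $\varphi$ an **upper barrier** if $\varphi_t-\Delta\varphi>f(\varphi)$ on $\{\varphi\ge0\}$ and $H(\varphi)>0$ on $\{\varphi=0\}$. Call it a **lower barrier** if both inequalities are reversed and $\nabla\varphi\ne0$ on $\{\varphi=0\}$. A lower barrier that is strictly below a supersolution on the parabolic boundary stays strictly below it, as one sees at a first contact point.

**Lemma 5.** Let $\Pi(X_0)=\{t<t_0,\ |x-x_0|^2\le(2N+2)(t_0-t)\}$.

(a) If $(u,\Sigma)$ is a subsolution and $X_0\in\Sigma$, then $\Sigma\cap\Pi(X_0)$ accumulates at $X_0$.

(b) If $v$ is a supersolution and $v(X_0)=0$, then $\{v=0\}\cap\Pi(X_0)$ accumulates at $X_0$.

*Proof.* Take $X_0=0$ and $\psi=|x|^2+(2N+1)t$.

If (a) fails, then $u(0)=0$ and $\psi>0$ on $\Sigma\cap\overline Q_r\setminus\{0\}$ for small $r$. For large $A$, the maximum principle in $\{u>0\}$ gives $u\le A\psi$ on $\Sigma\cap Q_r$. But $H(A\psi)(0)>0$, a contradiction.

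If (b) fails, take $r$ and then $\delta$ small. The function $\delta e^{-Lt}(r^2/2-\psi)$ is a lower barrier for $-r^2\le t\le0$, and it starts strictly below $v$. Hence $v(0)>0$, a contradiction. ∎

By (a), the first contact argument also applies to upper barriers: if $u<\varphi$ on the part of $\Sigma$ in the parabolic boundary, then $u<\varphi$ on all of $\Sigma$. Also by (a), an empty range stays empty.

**Lemma 6.** Let $(u,\Sigma)$ be a subsolution and $v$ a supersolution, with $0\in\Sigma$ and $v(0)=0$. Suppose that in some $Q_r(0)$
$$u\le v,\qquad\Sigma\subset\{x_1+c_1t\ge-C|X|^2\},\qquad v>0\text{ on }\{x_1+c_2t>C|X|^2\}.$$
Then $c_1\le c_2$.

*Proof. Step 1: linear bounds.* Put $d_1=x_1+c_1t+2C|X|^2$ and $d_2=x_1+c_2t-2C|X|^2$. Take $\lambda$ large, then $A$ large and $\delta$ small. In a small cylinder, the maximum principle gives
$$u\le A(1-e^{-\lambda d_1})\ \text{ on }\Sigma,\qquad v\ge\delta(e^{\lambda d_2}-1).$$
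Testing $v$ with the last function gives $c_2\ge-\alpha$.

*Step 2: a common slope.* Let $u_\rho=\rho^{-1}u(\rho x,\rho^2t)$, and define $v_\rho$ in the same way. In $\overline Q_1$ we have $u_\rho\le C(x_1^++\rho)$, and $v_\rho>0$ for $x_1>C_1\rho$.

Let $h$ be caloric in $Q_1\cap\{x_1>C_1\rho\}$ with boundary data $(u_\rho-C_2\rho)_+$. Choose $C_2$ so that these data vanish on the flat side. The maximum principle gives
$$u_\rho-C\rho\le h\le v_\rho+C\rho.$$
By odd reflection, $h=\beta_\rho(x_1-C_1\rho)+O(\rho)$ in $Q_{\sqrt\rho}\cap\{x_1>C_1\rho\}$, with $0\le\beta_\rho\le C$. So there are $\beta\ge0$ and a sequence $r=\rho^{3/2}\to0$ along which
$$u\le\beta x_1^++o(r),\qquad v\ge\beta x_1^+-o(r)\qquad\text{in }\overline Q_r.\tag{4}$$

*Step 3: testing.* Put $\ell_i=x_1+c_it$ and $E=(|x|^2+t^2/r^2)/r$, so that $E\ge r$ on $\partial_pQ_r$. Put $\psi_i=E-(N+2)\ell_i^2/r$. Then $(\partial_t-\Delta)\psi_i\ge1/r$ in $Q_r$ for small $r$.

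Fix $p>\beta$ and then $\sigma>0$ small. For small $r$, the function $\varphi=p\ell_1+\sigma\psi_1$ satisfies $\varphi\ge\beta\ell_1^++\sigma E/2$ on $\Sigma\cap\overline Q_r$. By (4) and the maximum principle, $u\le\varphi$ there. The subsolution test gives $c_1\le p-\alpha$. Hence $c_1\le\beta-\alpha$, which settles the case $\beta=0$.

If $\beta>0$, fix $p\in(0,\beta)$ and then $\sigma$ small. The function $\varphi=p\ell_2-\sigma\psi_2$ satisfies $\varphi\le\beta\ell_2^+-\sigma E$. So $\{\varphi>0\}\subset\{v>0\}$ for small $r$. By (4) and the maximum principle, $\varphi\le v$. The supersolution test gives $c_2\ge p-\alpha$, and hence $c_2\ge\beta-\alpha$. ∎

**Proposition 7 (comparison).** Let $D$ be bounded and open. Let $(u,\Sigma)$ be a subsolution and $v$ a supersolution in $D\times(t_1,t_2)$, with $u,v$ continuous and $\Sigma$ closed in $\overline D\times[t_1,t_2)$. If $u<v$ on the part of $\Sigma$ in the parabolic boundary, then $u<v$ on $\Sigma$.

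*Proof.* Fix $T<t_2$. Let $r(t)$ decrease linearly from $2r_0$ to $r_0$ on $[t_1,T]$. Put
$$A=(2N+2)/r_0,\qquad\|X\|^2=|x|^2+A^2t^2,\qquad\mu(t)=1+\delta e^{-3L(t-t_1)}.$$
We claim that, for small $r_0$ and $\delta$,
$$\mu(t)u(X)<v(Y)\quad\text{whenever }X\in\Sigma,\ t\le T,\ \|X-Y\|\le r(t).$$
By compactness this holds for $X$ in a fixed neighbourhood of the parabolic boundary. If it fails, choose a violating pair $X=(x,\tau)$, $Y=(y,s)$ with $\tau$ minimal. Both points are interior.

Suppose $u(X)>0$. By continuity from earlier times, $v(Y)=\mu u(X)$, and $Y$ minimizes $v$ on the ball around $X$. Write $Y=X+r(\tau)Z$. Then $Z\cdot D_{x,t}v(Y)\le0$. The function $v(X'+r(t')Z)-\mu(t')u(X')$ has a minimum at $X$ among nearby points with $t'\le\tau$. Since $r'<0$,
$$f(v(Y))\le(v_t-\Delta v)(Y)\le\mu'u+\mu f(u)<f(\mu u(X)).$$
This is a contradiction.

So $u(X)=v(Y)=0$. By minimality and Lemma 5(a):

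- $\|X-Y\|=r(\tau)$;
- $\|X'-Y\|\ge r(t')$ for all $X'\in\Sigma$ near $X$ with $t'\le\tau$;
- $v(Y')>0$ whenever $\|Y'-X\|<r(\tau)$.

Suppose $x=y$. If $s>\tau$, then by the choice of $A$ the open ball around $X$ contains $\Pi(Y)$ near $Y$. This contradicts Lemma 5(b). If $s<\tau$, the open ball around $Y$ contains $\Pi(X)$ near $X$, contradicting Lemma 5(a).

Thus $x\ne y$. Lemma 6 applies to $u(X+\cdot)$ and $v(Y+\cdot)$, with
$$e_1=\frac{x-y}{|x-y|},\qquad c_2=\frac{A^2(\tau-s)}{|x-y|},\qquad c_1=c_2-\frac{r(\tau)r'(\tau)}{|x-y|}>c_2 .$$
This is again a contradiction. ∎

**Proof of Theorem A.** Part 1 is Lemmas 2–4.

For part 2, the residuals of the equation and of $H$ are $O(|U|)$ near $\{U=0\}$. So $U\pm\delta e^{Kt}$ are upper and lower barriers for large $K$ and small $\delta$. Let $\delta\to0$.

For part 3, choose a smooth $\psi(x)$ and $\eta>0$ with $\sigma+\eta<\sigma'-\eta$ and
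$$(\sigma+\eta)|\nabla g|^2-\alpha|\nabla g|<\psi<\psi+\eta<(\sigma'-\eta)|\nabla g|^2-\alpha|\nabla g|\quad\text{on }\{g=0\}.$$
Choose smooth $G_1,G_2$ vanishing at $0$, with
$$\sigma\le G_1'\le\sigma+\eta,\qquad\sigma'-\eta\le G_2'\le\sigma',\qquad -G_1''(0)=G_2''(0)=A.$$
Take $A$ and then $K$ large. For small $t$ and $\delta$, the functions
$$e^{Kt}G_1(g+t\psi+\delta),\qquad e^{-Kt}G_2\big(g+t(\psi+\eta)-\delta\big)$$
are an upper barrier for $u$ and a lower barrier for $u'$ on a large ball. Letting $\delta\to0$ gives $u<u'$ on $\Sigma_t$ for all small $t>0$. Proposition 7 extends this to all $t>0$.

For a fixed point $X$, consider the interval spanned by the values $u(X)$ of all solutions with datum $\sigma g_+$. For different $\sigma$ these intervals have disjoint interiors, so all but countably many are points. Letting $X$ run through a countable dense set proves the uniqueness statement. ∎

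## 4. The chord inequality

Fix a direction, say $e_1$, and write $x=(x_1,x')$. A **regular chord** of a function $z$ is a segment parallel to $e_1$ such that, for some $s>0$:

- $z=s$ at both ends, and $z>s$ between them;
- $\partial_1z\neq0$ at both ends.

If $x$ and $\tilde x$ are the two ends, put
$$\mathcal D_z(x)=|\nabla z(x)-\nabla z(\tilde x)^*|^2,\qquad (p_1,p')^*=(-p_1,p').$$
Put $\mathcal D_z=0$ at all other points. Regular chords are stable under $C^1$ perturbation. Hence
$$z_n\to z\text{ in }C^1_{\rm loc}(\{z>0\})\quad\Longrightarrow\quad\mathcal D_z\le\liminf\mathcal D_{z_n}\ \text{ pointwise}.\tag{5}$$

The next result is an infinitesimal, quantitative form of Brock's continuous Steiner symmetrization [2]. See [6] for applications of that method to overdetermined problems, and [18] for another quantitative refinement. We give a direct proof.

**Proposition 8.** Let $0\le z\in C_c^2(B_R)$, and let $\tilde f$ be any continuous function. Then
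$$\int\mathcal D_z\,dx\le4R\int|\Delta z+\tilde f(z)|\,|\partial_1z|\,dx .$$

*Proof.* Put $h=\Delta z+\tilde f(z)$. Let $\zeta(s)$ increase smoothly from $0$ to $1$ on $[\delta,2\delta]$, with $\zeta'\le2/\delta$. It suffices to prove
$$\frac14\int\zeta(z)\mathcal D_z\le R\int\zeta(z)|h||\partial_1z|+\frac R\delta\int_{\{\delta\le z\le2\delta\}}|\nabla z|^3.\tag{6}$$
Indeed, $|\nabla z|^2\le Cz$, so the last term is $O(\sqrt\delta)$.

By (5), we may prove (6) for smooth approximations of $z$ in $C^2(\overline B_R)$, working in $B_R$ at levels above $\delta/2$. Adding a generic small term $ax_1+bx_1^2$, we may assume by Sard's theorem that $0$ is a regular value of $(\partial_1z,\partial_{11}z)$.

We use the variables $(x',s)$, with $s=z(x)$. Let $\Gamma$ be the image of $\{\partial_1z=0\}$ under $x\mapsto(x',z(x))$. Let $\Gamma_2$ be the image of $\{\partial_1z=\partial_{11}z=0\}$. Both are compact, $\Gamma$ is Lebesgue null, and $\mathcal H^{N-1}(\Gamma_2)=0$.

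Off $\Gamma$, the set $\{z(\cdot,x')>s\}$ consists of finitely many regular chords $(Y_i,X_i)$. Let $\xi_i$ be their midpoints. Define
$$\mathbf A=\big(\nabla'z,\tfrac12|\nabla z|^2\big),\qquad \mathbf J(x',s)=\sum_i\xi_i\,\big(\mathbf A(Y_i)-\mathbf A(X_i)\big).$$
The field $\mathbf J$ is bounded, since $|\mathbf J|\le R\int|\partial_1\mathbf A|\,dx_1$.

*The divergence off $\Gamma$.* By the chain rule,
$$\operatorname{div}_{x',s}\big[\mathbf A(Y_i(x',s),x')\big]=\Delta z(Y_i),$$
and likewise for $X_i$. Write $\nabla z(Y_i)=(p,P')$ and $\nabla z(X_i)=(-q,Q')$, with $p,q>0$. Then $DY_i=(-P',1)/p$ and $DX_i=(Q',-1)/q$. Expanding gives
$$D\xi_i\cdot\big(\mathbf A(X_i)-\mathbf A(Y_i)\big)=\frac14\Big(\frac1p+\frac1q\Big)\big(|P'-Q'|^2+(p-q)^2\big)=:d_i.$$
The term $\tilde f(z)$ has the same value at both ends of a chord, so it cancels. Therefore
$$\operatorname{div}\mathbf J+\sum_id_i\le R\sum_i\big(|h(Y_i)|+|h(X_i)|\big).\tag{7}$$

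*Jumps across $\Gamma$.* We show that (7) holds in distributions. Near a point of $\Gamma\setminus\Gamma_2$, the function $z(\cdot,x')$ has finitely many relevant critical points $Z_l(x')$, all nondegenerate. There $\Gamma$ is the union of the smooth graphs $s=s_l(x')=z(Z_l(x'),x')$.

The roots near $Z_l$ have the form $Z_l+O(|s-s_l|^{1/2})$, with integrable derivatives $O(|s-s_l|^{-1/2})$. So on each region cut out by the graphs, $\mathbf J$ is the restriction of a continuous $W^{1,1}$ field. Only the jumps remain to be examined.

At almost every point of the graphs, all graphs through that point have the same gradient $P_0'$. At the corresponding critical points, $\nabla z(Z_l)=P_0:=(0,P_0')$. For the upward normal $\mathbf n=(-P_0',1)$ we have
$$\mathbf J\cdot\mathbf n=\frac12\sum_i\xi_i\big(|\nabla z(Y_i)-P_0|^2-|\nabla z(X_i)-P_0|^2\big).$$
Ends that converge to some $Z_l$ contribute zero to both one-sided limits. All other ends persist across the graph.

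As $s$ increases, chords can only shrink, split or disappear. So the midpoint attached to a persisting left end can only jump to the left, and the midpoint attached to a persisting right end can only jump to the right. Hence the upward jump of $\mathbf J\cdot\mathbf n$ is nonpositive.

Thus (7) holds in distributions off $\Gamma_2$. The set $\Gamma_2$ is removable, because $\mathbf J$ is bounded and $\mathcal H^{N-1}(\Gamma_2)=0$. Test (7) with $\zeta(s)$ and change variables by $dx'\,ds=|\partial_1z|\,dx$. This gives (6). ∎

**Lemma 9.** Let $U\ge0$ be continuous with compact support, and solve $\Delta U+f(U)=0$ in $\{U>0\}$. Suppose $\mathcal D_U=0$ almost everywhere, for every direction. Then each component of $\{U>0\}$ is a ball $B_R(x_0)$. On it $U=V(|x-x_0|)$, with $V''(0)<0$ and $V'<0$ on $(0,R]$.

*Proof.* Let $\Omega$ be a component. By Sard's theorem on a line, $\Omega$ contains regular chords in every direction. Take any such chord, with ends $Y$ and $X$. By continuity, $\mathcal D_U=0$ at the ends of all nearby chords. The formulas for $DX$ and $DY$ then give $D(X+Y)=0$. So $U=U\circ S$ on an open set, where $S$ is the reflection exchanging the ends.

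By unique continuation, $U=U\circ S$ on the component $\Omega'$ of $\Omega\cap S\Omega$ that contains the chord. If $x\in\Omega\cap\overline{\Omega'}$, then $U(Sx)=U(x)>0$, so $x\in\Omega'$. Hence $\Omega'=\Omega$.

Thus $U|_\Omega$ is symmetric about the bisector of every regular chord. All these planes contain the barycentre $x_0$ of $\Omega$, so $U|_\Omega=V(|x-x_0|)$. If $V'>0$ somewhere, there is a regular chord along a ray from $x_0$, and its bisector misses $x_0$. Therefore $V'\le0$ and $\Omega$ is a ball. The strict inequalities follow from uniqueness for the radial ODE. ∎

## 5. Proof of Theorem B(1) and B(2)

Assume $\Sigma_t\subset B_{R-3}$ for all $t$. By Lemma 3 the orbit is precompact, so $\omega(u)$ is nonempty, compact and connected. Let $u(\cdot,t_n)\to U$.

**Step 1: estimates.** The energy of (P$_\varepsilon$) satisfies
$$\frac d{dt}\int\Big(\tfrac12|\nabla u^j|^2+W(u^j/\varepsilon_j)-F(u^j)\Big)=-\int b_{\varepsilon_j}'(u^j)\,(u^j_t)^2.$$
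It is bounded initially. Its density is nonnegative where $u^j\le\varepsilon_j/2$. By Lemma 2, the dissipation on $[0,T]$ is therefore at most $C$ for $j\ge j(T)$, with $C$ independent of $T$.

Along a subsequence, the dissipation on $[i,i+1]$ converges to a number $D_i$ for every integer $i\ge0$, and $\sum D_i<\infty$. In particular $u_t\in L^2$. Together with uniform continuity, this shows that $u(\cdot,t_n+t)\to U$ uniformly for bounded $t$. So $\Delta U+f(U)=0$ in $\{U>0\}$.

Take a cutoff $\zeta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R-1}$. Multiply (P$_\varepsilon$) by $\zeta\,(1+b_\varepsilon(u)+W(u/\varepsilon))$. The time term is the derivative of a bounded quantity. The term containing $\nabla\zeta$ is negligible by Lemma 2(b). So for $j\ge j(n)$,
$$\int_{t_n}^{t_n+1}\!\!\int\zeta\,\Big[\big(b'_{\varepsilon_j}+w_{\varepsilon_j}\big)(u^j)\,|\nabla u^j|^2+w_{\varepsilon_j}(u^j)\Big]\le C.$$

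Choose $j_n$ large and then suitable times $s_n\in[t_n,t_n+1]$. Write $\varepsilon=\varepsilon_{j_n}$ and
$$z_n=\zeta\,u^{j_n}(\cdot,s_n),\qquad h_n=\Delta z_n+f(z_n)-w_\varepsilon(z_n).$$
In $B_{R-1}$ we have $h_n=b'_\varepsilon\,u_t^{j_n}$, and outside it $h_n$ is exponentially small. We may therefore arrange that $z_n\to U$ uniformly and in $C^1_{\rm loc}(\{U>0\})$, and that
$$\int\frac{h_n^2}{b_\varepsilon'(z_n)}\to0,\qquad\int\big(b'_\varepsilon+w_\varepsilon\big)(z_n)|\nabla z_n|^2+\int w_\varepsilon(z_n)\le C.\tag{8}$$
Since $b_\varepsilon'(z_n)z_n^2$ is bounded, the Cauchy–Schwarz inequality gives
$$\int|h_n|\,(|\nabla z_n|+z_n)\to0.\tag{9}$$

**Step 2: symmetry.** Apply Proposition 8 to $z_n$, with $\tilde f=f-w_\varepsilon$. By (9), (5) and Fatou's lemma, $\mathcal D_U=0$ almost everywhere, in every direction. By Lemma 9, $U$ is a sum of radial decreasing solutions on disjoint balls. Their radii satisfy (1), so there are finitely many.

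**Step 3: the boundary slope.** By (9),
$$\limsup\int|\nabla z_n|^2\le\int Uf(U)=\int|\nabla U|^2.$$
So $z_n\to U$ strongly in $H^1$.

By (8), the functions $\chi_n=W(z_n/\varepsilon)$ are bounded in $BV$, and $\int w(z_n/\varepsilon)\le C\varepsilon$. A subsequence therefore converges in $L^1$ to a function $\chi$ with values in $\{0,\alpha^2/2\}$. Clearly $\chi=\alpha^2/2$ on $\{U>0\}$.

We have the identity
$$\operatorname{div}\Big[\big(\tfrac12|\nabla z_n|^2-F(z_n)+\chi_n\big)I-\nabla z_n\otimes\nabla z_n\Big]=-h_n\nabla z_n .$$
By (9), the limiting tensor is divergence free. So $\chi$ is locally constant outside the closed balls.

Take a boundary point of one ball that lies on no other ball. Let $p=-V'(R)>0$ be the slope of that ball. Continuity of the normal stress gives
$$\alpha^2/2-p^2/2=\chi_{\rm outside}\in\{0,\alpha^2/2\}.$$
Hence $p=\alpha$, and $U$ is a sum of bubbles. By Lemma 2(c), their centres lie in the convex hull of $\operatorname{supp}u_0$.

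**Step 4: the number of bubbles.** The heights, centres and radii of all bubbles occurring in $\omega(u)$ are bounded, and the radii are bounded below. By continuous dependence for the ODE, the elements of $\omega(u)$ with exactly $k$ bubbles form a closed set. On this set the unordered heights and centres depend continuously on $U$. Only finitely many $k$ occur and $\omega(u)$ is connected. So $k$ is constant.

**Step 5: the range.** Let $x_0$ lie in the unbounded component of $\mathbb R^N\setminus\operatorname{supp}U$. In that component, choose a smooth path $\gamma$ on some $[-T,0]$ with
$$|\gamma'|\le\alpha/2,\qquad|\gamma(-T)|>R+1,\qquad\gamma(0)=x_0.$$
For small $\rho$, the tube $|x-\gamma(t)|\le2\rho$ misses $\operatorname{supp}U$. In it set
$$\varphi=\delta\big(e^{-N}-e^{-N|x-\gamma(t)|^2/\rho^2}\big).$$
On $\{\varphi\ge0\}$ we have $-\Delta\varphi\ge c\delta/\rho^2$ and $|\varphi_t|\le C\delta/\rho$. Also $H(\varphi)\ge|\nabla\varphi|(\alpha/2-|\nabla\varphi|)$. So $\varphi$ is an upper barrier if $\rho$ and then $\delta$ are small.

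For large $n$, $u(\cdot,t_n+t)<\varphi$ on the side of the tube, and the range misses the bottom of the tube. Hence $\Sigma_{t_n}\cap B_\rho(x_0)=\emptyset$. By compactness, this proves B(2).

If $k=0$, it shows that $\Sigma_{t_n}=\emptyset$ for large $n$, so the solution vanishes. This completes B(1). ∎

## 6. Proof of Theorem B(3)

Let $u(\cdot,t_n)\to U=\sum V_{a_i}(|x-x_i|)$, where the closed balls are disjoint. Since $\mathcal A$ contains no interval and $\omega(u)$ is connected, all elements of $\omega(u)$ have the same heights.

Put $t_0=t_n$. Below, $o(1)$ denotes quantities that tend to $0$ as $n\to\infty$, uniformly in $t$. Given a small $\rho>0$, choose $\rho_0>0$ small. Let $t^\sharp\le\infty$ be the first time after $t_0$ at which $\|u(\cdot,t)-U\|_\infty=\rho_0$. By Section 5 and compactness, for $t_0-1\le t<t^\sharp$,
$$u(\cdot,t)=\sum_iV_{a_i}(|\cdot-y_i(t)|)+o(1),\qquad|y_i(t)-x_i|\le\rho.\tag{10}$$
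Moreover, $\Sigma_t$ is within $o(1)$ of the union of these balls. On compact subsets of the balls, (10) also holds for gradients, and $u_t=o(1)$. For $|t-t_0|\le1$ we have $y_i(t)=x_i+o(1)$.

We will find a constant $M_0$ such that, for every small $\delta_0>0$,
$$|(y_i(t)-x_i)\cdot e_l|\le(M_0+1)\delta_0+o(1)\qquad\text{for }t_0\le t<t^\sharp\text{ and all }i,l.\tag{11}$$
For small $\delta_0$ and large $n$ this forces $t^\sharp=\infty$. Since $\delta_0$ is arbitrary, it then gives $u(\cdot,t)\to U$.

It suffices to treat one bubble and to prove the upper bound in the direction $e_1$. Let this bubble have profile $V$, radius $R$ and centre $x_i=0$, and write $y=y_i$. Choose $d>0$ so that $\overline B_{R+3d}$ meets no other closed ball of $U$. Put $R_3=R+d$ and $\gamma=\alpha/R_3$. Choose $z_0>0$ with $\operatorname{osc}_{[0,z_0]}f'\le\gamma/4$. The remaining constants are chosen in the order $K$; $R_1,R_2$; $\rho$; $M_0$; $\delta_0$; $n$.

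**Step 1: a contracted copy of $u$ is a subsolution.** We use a variant of the Appell transformation. Put
$$\delta(t)=\delta_0e^{-\gamma(t-t_0)},\quad\ell=1+\delta,\quad\tau(t)=t-\int_t^\infty(\ell^2-1),\quad\mu=\exp\Big(K\delta+\frac{\ell'|x|^2}{4\ell}\Big),$$
$$\tilde u(x,t)=\mu\,u(\ell x,\tau),\qquad\tilde\Sigma=\{(x,t):(\ell x,\tau)\in\Sigma\}.$$
For large $K$ and small $\delta_0$ we have $1\le\mu\le1+2K\delta$ on $B_{R_3}$. The first-order terms in the equation cancel, so in $\{\tilde u>0\}$
$$\tilde u_t-\Delta\tilde u=\mu\ell^2f(u)+\frac{\mu_t-\Delta\mu}{\mu}\,\tilde u,\qquad\frac{\mu_t-\Delta\mu}{\mu}\le(C-K\gamma)\delta.$$
Here $C$ is independent of $K$. Where $\tilde u\le z_0$, the choice of $z_0$ gives
$$\mu\ell^2f(u)-f(\mu u)\le(C+K\gamma/2)\,\delta\tilde u.$$
So $\tilde u_t\le\Delta\tilde u+f(\tilde u)$ there, once $K$ is large.

Now let $\varphi=\mu\,\psi(\ell x,\tau)$ be a test function for $(\tilde u,\tilde\Sigma)$. At the contact point, $\varphi_t-\Delta\varphi=\mu\ell^2(\psi_\tau-\Delta\psi)$. So $\psi$ is a test function for $(u,\Sigma)$, and $H(\psi)\le0$. This gives
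$$\varphi_t\le\mu^{-1}|\nabla\varphi|^2-\ell\alpha|\nabla\varphi|+\gamma\delta R_3|\nabla\varphi|\le|\nabla\varphi|^2-\alpha|\nabla\varphi|.$$
The last inequality is where $\alpha>0$ allows $\delta$ to decay.

Choose $R_1<R_2<R$ with
$$V(R_1)<z_0/2,\qquad4KV(R_1)<R_1\min_{[R_1,R]}|V'|.\tag{12}$$
For small $\rho$ and $\delta_0$ and large $n$, the pair $(\tilde u,\tilde\Sigma)$ is then a subsolution in $D\times(t_0,t^\sharp)$, where $D=\{R_1<|x|<R_3\}$. The set $\tilde\Sigma$ misses $\{|x|=R_3\}$. By (10), (12) and the mean value theorem,
$$-C\delta(t)\le\tilde u-u<0\qquad\text{for }R_1\le|x|\le R_2.\tag{13}$$

**Step 2: reflection with an exponentially small error.** For $\lambda\ge0$ put
$$x^\lambda=(2\lambda-x_1,x'),\qquad v_\lambda(x,t)=u(x^\lambda,t)-u(x,t).$$
Note that $|x^\lambda|\le|x|$ when $x_1\ge\lambda$.

By (12), $\mu V(\ell r)<V(r)$ for $R_1\le r\le R/\ell$. So for large $n$, on $\tilde\Sigma_{t_0}\cap\overline D$ we have $\tilde u<u$. We also have $\tilde u(x,t_0)<u(x^\lambda,t_0)$ there whenever $x_1\ge\lambda\ge0$. By (13) and Proposition 7,
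$$\tilde u<u\quad\text{on }\tilde\Sigma\cap(\overline D\times[t_0,t^\sharp)).\tag{14}$$

Suppose that for some $\lambda\ge0$ and $t^*<t^\sharp$ we know $v_\lambda\ge0$ on $(\overline B_{R_1}\cap\{x_1\ge\lambda\})\times[t_0,t^*]$. Apply Proposition 7 in $D\cap\{x_1>\lambda\}$ to $\tilde u$ and $u(x^\lambda,t)$. The boundary inequality holds on the inner sphere by (13), and on the plane by (14). We obtain $\tilde u(x,t)\le u(x^\lambda,t)$. By (13) again,
$$v_\lambda\ge-C\delta(t)\quad\text{on }(\overline B_{R_2}\cap\{x_1\ge\lambda\})\times[t_0,t^*].\tag{15}$$

**Step 3: moving the plane a finite total distance.** Let $\lambda_0(t)=\delta_0+M_0(\delta_0-\delta(t))$, an increasing function. Put
$$q_\lambda=\frac{v_\lambda}{x_1-\lambda}=-\int_{-1}^1\partial_1u\big(\lambda+s(x_1-\lambda),x',t\big)\,ds.$$
The integral defines $q_\lambda$ also on the plane. We claim that
$$q_\lambda(x,t)>0\qquad\text{for }t_0\le t<t^\sharp,\quad|x|\le R_1,\quad\lambda_0(t)\le\lambda\le x_1.\tag{16}$$

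Since $V'(r)\le-cr$, the approximation (10) gives $q_\lambda\ge c(\lambda-y\cdot e_1)-o(1)$ whenever $\lambda\ge y\cdot e_1$. So for large $n$, (16) holds if $t\le t_0+1$ or if $\lambda\ge2\rho$.

Suppose it first fails at a time $t^*>t_0+1$, for some $\lambda\in[\lambda_0(t^*),2\rho]$. Then (15) holds for this $\lambda$. Put $\lambda'=\lambda_0(t^*-1)$, so that $\lambda-\lambda'\ge\gamma M_0\delta(t^*)$.

On the ball $B'=B_{R_1/8}(R_1e_1/2)$ we have $v_{\lambda'}(\cdot,t^*-1)\ge0$. For $x\in B'$ and small $\rho$, (10) gives $\partial_1u\ge c$ on the segment from $x^{\lambda'}$ to $x^\lambda$. Therefore
$$v_\lambda(\cdot,t^*-1)\ge cM_0\delta(t^*)\quad\text{on }B'.$$

In $(B_{R_2}\cap\{x_1>\lambda\})\times(t^*-1,t^*]$, the function $v_\lambda$ solves a linear equation $v_t=\Delta v+a(x,t)v$ with $|a|\le L$. It vanishes on the plane. By (15), it is at least $-C\delta(t^*)$ on the rest of the parabolic boundary.

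The positive data on $B'$ contribute at least $c_1M_0\delta(t^*)(x_1-\lambda)$ on the smaller cap, by Hopf's lemma for the Dirichlet heat flow. The negative data contribute at least $-C_1\delta(t^*)(x_1-\lambda)$, by the gradient estimate at a flat boundary. So
$$q_\lambda(\cdot,t^*)\ge(c_1M_0-C_1)\,\delta(t^*)\quad\text{on }\overline B_{R_1}\cap\{x_1\ge\lambda\}.$$
The constants $c_1,C_1$ do not depend on $\lambda\in[0,2\rho]$, $M_0$, $\delta_0$ or $n$. Choosing $M_0>C_1/c_1$ gives a contradiction, which proves (16).

Taking $\lambda=x_1$ in (16), we get $\partial_1u<0$ in $B_{R_1}\cap\{x_1\ge(M_0+1)\delta_0\}$. By (10), this gives $y(t)\cdot e_1\le(M_0+1)\delta_0+o(1)$. This proves (11). ∎

## 7. Proof of Theorem C

Fix $a_0\in(0,a_\alpha)$ with $f>0$ on $[a_0,1)$. The next lemma follows the scheme of Aronson and Weinberger [7].

**Lemma 10.** There is $R_1$ such that a viscosity solution spreads if $u(\cdot,t_0)\ge a_0$ on $\overline B_{R_1}$ for some $t_0$.

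*Proof.* Comparison with the ODE gives $\limsup_{t\to\infty}\sup_xu\le1$. For the lower bound, fix $a\in(a_\alpha,1)$ and take $t_0=0$.

*Growth.* Let $\xi'=f(\xi)$ with $\xi(0)=a_0$, and put
$$\varphi=\xi(t)-\delta e^{Kt}(1+|x|^2),\qquad K>L+2N+\alpha.$$
Then $\varphi_t-\Delta\varphi<f(\varphi)$. On $\{\varphi=0\}$ we have $\varphi_t\le(L-K)\xi$ and $|\nabla\varphi|\le\xi$. So $\varphi$ is a lower barrier as long as $\delta e^{Kt}<a_0$. Since $\xi\to1$, we conclude: if $u\ge a_0$ on a sufficiently large ball, then at a later time $u>a$ on any prescribed closed ball.

*Expansion.* Let $G''-cG'+f(G)=c$, with $G(0)=a$ and $G'(0)=0$. For $c=0$ we have $G'^2=2(F(a)-F(G))$. So for small $c>0$, $G$ increases on an interval $[-s_1,0]$, with $G(-s_1)=0$ and $G'(-s_1)>\alpha+c$. Extend $G$ smoothly and negatively to the left.

For $R\ge2(N-1)/c$, the function $G(\min\{0,R+ct/2-|x|\})$ is a lower barrier. At the junction, contact is excluded by the smooth minorant $G(R+ct/2-|x|)$. So if $u>a$ on $\overline B_{R+s_1}$ at some time, then afterwards $u\ge a$ on balls expanding at speed $c/2$.

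One choice of $a$ fixes $R_1$. Repeating both steps with $a$ closer to $1$ proves spreading. ∎

**Part 1.** Suppose a limit solution does not spread. By Lemma 10 and (2), $u\le a_0$ for $|x|\ge R_2:=R_1+2R_0$, at all times.

For small $c>0$, consider
$$G''+f(G)=-c,\qquad G(0)=0,\qquad G'(0)=\alpha-c.$$
Since $2F<\alpha^2$ on $[0,a_0]$, the solution increases to a value $G(s_1)>a_0$. Extend it negatively to the left. For every unit vector $e$, the function $G(R_2+s_1-x\cdot e)$ is an upper barrier in $\{x\cdot e>R_2\}$. Hence $\Sigma_t\subset B_{R_2+s_1}$ for all $t$, and Theorem B applies.

**Part 2.** *Small data vanish.* Let $\{g\ge0\}\subset B_{R-1}$, and put
$$\varphi=\delta e^{(L+1)t}\big(1-e^{-\alpha(R-\alpha t/2-x\cdot e)}\big).$$
This is an upper barrier while $\delta e^{(L+1)t}<\frac12$. Use it with $e$ and $-e$, taking $\delta$ and then $\sigma$ small. We get $\Sigma_{2R/\alpha}=\emptyset$.

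*At most one $\sigma$ admits a transition.* Suppose $u$ and $u'$ are transitions for $\sigma<\sigma'$. By Theorem A(3), $u<u'$ on the compact set $\Sigma_1$. This strict ordering persists under small translations. By Proposition 7, $u(\cdot+h,t)\le u'(\cdot,t)$ for all small $|h|$ and all $t\ge1$.

Pass to the limit along a common sequence of times. We obtain two bubbles with $V(\cdot+h)\le\hat V$ for all small $|h|$. In particular $V$ has strictly smaller radius than $\hat V$.

Slide $V$ in a fixed direction up to the last position at which $V\le\hat V$. There the two functions touch on the closed smaller ball. Interior contact contradicts the strong maximum principle. Boundary contact contradicts Hopf's lemma, since both slopes equal $\alpha$.

*The threshold.* Let $\sigma_-$ be the supremum of the $\sigma$ for which some limit solution vanishes. Let $\sigma_+$ be the infimum of those for which some limit solution spreads. By Theorem A(3), all viscosity solutions vanish for $\sigma<\sigma_-$, and all spread for $\sigma>\sigma_+$. So $0<\sigma_-\le\sigma_+$. By part 1, every value strictly between them admits a transition. Hence $\sigma_-=\sigma_+=:\sigma^*$.

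*A transition at $\sigma^*<\infty$.* Let $u^{\varepsilon,\sigma}$ solve (P$_\varepsilon$) with datum $\sigma g_+$. Define
$$I_\varepsilon(\sigma)=\max_{1\le t\le1/\varepsilon}\ \min_{\overline B_{R_1}}u^{\varepsilon,\sigma}(\cdot,t),$$
which is continuous in $\sigma$. Suppose $u^{\varepsilon_j,\sigma_j}$ converges to a limit solution.

- If the limit spreads, then $\liminf I_{\varepsilon_j}(\sigma_j)\ge1$.
- If the limit vanishes, then $\limsup I_{\varepsilon_j}(\sigma_j)\le a_0$. Up to a time $T$ with $\Sigma_T=\emptyset$, this follows from Lemma 10. After $T$, we have $u^{\varepsilon_j,\sigma_j}\le\varepsilon_j/2$, since this constant is a supersolution.

So for each small $\delta>0$ and all sufficiently small $\varepsilon$,
$$I_\varepsilon(\sigma^*-\delta)<\tfrac{1+a_0}2<I_\varepsilon(\sigma^*+\delta).$$
Choose $\sigma_\varepsilon\to\sigma^*$ with $I_\varepsilon(\sigma_\varepsilon)=(1+a_0)/2$. A subsequential limit neither spreads nor vanishes, so it is a transition.

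**Part 3.** Along a bubble, $V'^2/2+F(V)$ decreases strictly, and $f(a)>0$. Hence $\mathcal A\subset(a_\alpha,1)$, and
$$V'^2\ge\alpha^2-2F(V)\ge c>0\qquad\text{wherever }V\le a_0.$$
Suppose $(a_1,a_2)$ is a maximal open interval in $\mathcal A$. Since $f>0$ on $[a_0,1)$, radial solutions with heights near $a_1$ descend to $a_0$ within a bounded radius. So the bubble radii stay bounded as $a\downarrow a_1$, and $a_1\in\mathcal A$.

For $a$ near $a_1$, the radial solution decreases to a transversal zero, and its slope there is analytic in $a$. This slope equals $-\alpha$ to the right of $a_1$, and hence on a full neighbourhood of $a_1$. This contradicts maximality. ∎
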